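\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}

\title{Resonant periodic solutions of the one-dimensional\\
nonlinear Schr\"odinger equation by two contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gentile and Procesi proved that the completely resonant nonlinear
Schr\"odinger equation on an interval has small analytic periodic
solutions which continue linear wave packets with any number of modes,
for a set of frequencies of asymptotically full measure. We give a short
self-contained proof, based on two applications of the contraction
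principle. The small divisors are compensated by estimating one and the
same function in a family of Banach algebra norms, one for each small
divisor. The excluded set of frequencies turns out to be exponentially
small in a negative power of the amplitude.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and set-up}

This paper is about small time-periodic solutions of the Dirichlet problem
\begin{equation}\label{nls}
\begin{cases}
-iu_t+u_{xx}=\varphi(|u|^2)u,\\
u(t,0)=u(t,\pi)=0,
\end{cases}
\end{equation}
where $\varphi(s)=\sum_{p\ge1}\varphi_ps^p$ is a convergent power series
with real coefficients and $\Phi:=\varphi_1\ne0$.

The classical ways of handling the small divisors in such problems are KAM
theory \cite{KP} and Newton's method \cite{CW}; the latter was adapted to
completely resonant wave equations in \cite{BB}. Periodic solutions of
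\eqref{nls} with arbitrarily many modes at leading order were found by
Gentile and Procesi \cite{GP}. Their proof rests on the renormalized tree
expansion of \cite{GMP}. They later simplified the renormalization and
extended it to higher dimension, in the Gevrey class \cite{GP2}. Our
purpose is to prove the two theorems of \cite{GP} using nothing beyond the
contraction principle and Cauchy's formula.

\medskip

For a finite non-empty set $\M\subset\N=\{1,2,\dots\}$ and real numbers
$a_m$, the function
\begin{equation}\label{u0}
u_0(t,x)=\sum_{m\in\M}a_m\,e^{im^2t}\big(e^{imx}-e^{-imx}\big)
\end{equation}
solves the linear problem. As in \cite{GP}, for $\e\Phi>0$ we put
$\omega=1+\e$ and $u(t,x)=\sqrt{\e/\Phi}\;U(\omega t,x)$. It is then enough
to find $U$, odd in $x$ and $2\pi$-periodic in both variables, such that
\begin{equation}\label{scaled}
-i\omega U_t+U_{xx}=\e f_\e(U),\qquad
f_\e(U)=\sum_{p\ge1}c_p\,\e^{p-1}|U|^{2p}U,\qquad c_p=\varphi_p\Phi^{-p}.
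\end{equation}
Note that $c_1=1$, and that \eqref{scaled} makes sense for either sign of
$\e$. For $j=(n,m)\in\Z^2$ let $|j|=|n|+|m|$, and let $\hat U_j$ be the
coefficient of $e^{i(nt+mx)}$ in $U$. We use the norm
\begin{equation}\label{norm}
\|U\|=\sum_{j\in\Z^2}w_j|\hat U_j|,\qquad w_j=e^{|j|+2\sqrt{|j|}}.
\end{equation}

\begin{theorem}\label{t1}
Let $m_0\in\N$, and define $u_0$ by \eqref{u0} with $\M=\{m_0\}$ and
$a_{m_0}=m_0/\sqrt3$. There exist $\e_0,c,C>0$ and a closed set
$\E\subset[-\e_0,\e_0]$, with
\begin{equation}\label{meas}
\operatorname{meas}\big([-\delta,\delta]\setminus\E\big)
\le C\exp(-c\,\delta^{-1/4})\qquad\text{for }0<\delta\le\e_0,
\end{equation}
such that the following holds. For every $\e\in\E$ with $\e\Phi>0$,
problem \eqref{nls} has a solution $u_\e$ which is analytic in $(t,x)$, has
period $2\pi/\omega$ in $t$, where $\omega=1+\e$, and satisfies
\begin{equation}\label{close}
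\big\|u_\e(t/\omega,x)-\sqrt{\e/\Phi}\;u_0(t,x)\big\|\le C|\e|^{3/2}.
\end{equation}
\end{theorem}

The main result concerns several modes. For a set $\M$ of $N$ positive
integers put
\begin{equation}\label{Lambda}
\Lambda=\frac4{4N-1}\sum_{m\in\M}m^2 .
\end{equation}
We call $\M$ \emph{admissible} if $\Lambda>\max_{m\in\M}m^2$ and $\Lambda$
is not the square of an integer.

\begin{theorem}\label{t2}
For every $N\ge2$ there are infinitely many admissible sets with $N$
elements. If $\M$ is any admissible set, the conclusion of
Theorem~\ref{t1} holds for the function \eqref{u0} with amplitudes
$a_m=\pm\sqrt{\Lambda-m^2}$, the signs being arbitrary.
\end{theorem}

These statements contain Theorems 1 and 2 of \cite{GP}. Indeed
\eqref{norm} dominates the norm $\sum e^{\kappa|j|}|\hat U_j|$ used there,
with $\kappa=1$, and \eqref{meas} implies that $\E$ has density one at the
origin from either side. When $\Phi<0$ the relevant values of $\e$ are
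necessarily the negative ones; see the end of Section~\ref{s4}.

\medskip

The proof goes as follows. A first contraction, free of small divisors,
expresses $U$ in terms of unknowns $z_k$ attached to the Fourier labels
$k=(n,m)$ at which $d_k=\omega n-m^2$ is small and $n\ne m^2$. What remains
is a system $d_kz_k=G_k(z)$. We write $G_k=\nu_kz_k+R_k$, where $R_k$ is
the value of $G_k$ at $z_k=0$. The other unknowns sit at distance at least
$m$ from $k$. So we can raise the weight \eqref{norm} around $k$, by a
factor $e^{\sqrt m}$ at $k$ itself, without changing their norm. The first
contraction works equally well with the raised weight, and therefore
$R_k=O(e^{-\sqrt m})$ relative to the original weight. This gain pays for
the small divisors, and $z_k=R_k/(d_k-\nu_k)$ is solved by a second
contraction. There is no multiscale analysis, no conjugation and no second
Mel'nikov condition, and values of $\e$ are removed only once, at the end.

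Several ingredients come from earlier work. Singular sites and the use of
their separation go back to Craig and Wayne \cite{CW}. The amplitudes $a_m$
and their non-degeneracy were found in \cite{GP}, and our $\nu_k$ play the
role of the counterterms of that paper. The closest precedent for the
method is due to Delort \cite{D}. He constructed Sobolev periodic solutions
of forced Schr\"odinger equations by an ordinary iteration, after a
paradifferential conjugation to a block diagonal equation with a smoothing
remainder. Alazard and Shao \cite{AS1,AS2} developed this point of view for
quasi-periodic problems; like them, we use the standard device of
truncating the divisors so that the fixed point exists for all values of
the parameter. Changing the weight in order to bound a single coefficient
is a familiar idea in linear spectral theory, as in the Combes--Thomas
estimate \cite{CT} and the shifted norms in \cite{P}. What is added here is
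its application to the nonlinear equation (Lemmas \ref{alg} and
\ref{split}), which takes the place of the renormalization or of the
paradifferential calculus. No result of these papers is used below.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction to the singular sites}\label{s2}

Let $X$ be the complex Banach space of functions which are odd in $x$ and
have finite norm \eqref{norm}. A \emph{site} is a pair
$k=(n,m)\in\Z\times\N$. We identify $X$ with $\ell^1$ by writing
\[
U=\sum_kU_ke_k,\qquad
e_k=\frac{e^{int}(e^{imx}-e^{-imx})}{2w_k},\qquad \|U\|=\sum_k|U_k| .
\]
The solution will lie in $X_\R$, the set of $U\in X$ with all $U_k$ real.
On $X_\R$ one has $\overline U=U^*$, where $U^*(t,x):=U(-t,-x)$. We
therefore extend $f_\e$ holomorphically from $X_\R$ to $X$, setting from
now on
\begin{equation}\label{f}
f_\e(U)=\sum_{p\ge1}c_p\,\e^{p-1}\,U^{p+1}(U^*)^p .
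\end{equation}
Each term preserves oddness in $x$ and reality of the coefficients.
Convergence will follow from Lemma~\ref{alg}. For $U\in X_\R$, equation
\eqref{scaled} reads
\begin{equation}\label{sites}
d_k(\e)\,U_k=\e\,[f_\e(U)]_k\quad\text{for all sites }k,\qquad
d_k(\e)=(1+\e)n-m^2 .
\end{equation}

\medskip

At a \emph{resonant} site, $n=m^2$, division by $\e$ gives the so-called Q
equation $m^2U_k=[f_\e(U)]_k$. Let $V\subset X$ be the space of functions
$v=\sum_{m\ge1}v_me^{im^2t}(e^{imx}-e^{-imx})$, and put $v_{-m}=-v_m$,
$v_0=0$. The relations $m_1+m_2=m_3+m$ and $m_1^2+m_2^2=m_3^2+m^2$ force
$\{m_1,m_2\}=\{m_3,m\}$. So the Fourier coefficient of $f_0(v)=v^2v^*$ at
$(m^2,m)$ is $2v_m\sum_{l\in\Z}v_l^2-v_m^3$, and on $V$ the Q equation at
$\e=0$ is
\begin{equation}\label{Q}
q_m(v):=v_m\Big(m^2+v_m^2-4\sum_{l\ge1}v_l^2\Big)=0,\qquad m\ge1 .
\end{equation}
A function $u_0$ of the form \eqref{u0} is called \emph{non-degenerate} if
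it solves \eqref{Q} and
\begin{equation}\label{nd}
J:=\Big(\frac{\partial q_m}{\partial v_l}(u_0)\Big)_{m,l\in\M}
\text{ is invertible},\qquad
4\sum_{l\in\M}a_l^2\ne m^2\quad\text{for all }m\in\N\setminus\M .
\end{equation}
We fix such a $u_0$. The letter $C$ denotes constants which depend only on
$\varphi$ and $u_0$.

\medskip

The set of \emph{singular} sites is
\[
S_\e=\{k=(n,m):\ n\ne m^2,\ |d_k(\e)|<1/4\}.
\]
For $\gamma>0$ and $y\in\R$ let $g_\gamma(y)=y/\max\{y^2,\gamma^2\}$. Then
\begin{equation}\label{g}
g_\gamma(y)=\frac1y\ \text{ for }|y|\ge\gamma,\qquad
|g_\gamma|\le\gamma^{-1},\qquad \operatorname{Lip}g_\gamma\le\gamma^{-2}.
\end{equation}
We also put $\chi(y)=1-y\,g_{1/4}(y)=(1-16y^2)_+$. Define a diagonal
operator $K_\e$ on $X$ by
\[
K_\e e_k=
\begin{cases}
m^{-2}\,e_k,& n=m^2,\\
\e\,g_{1/4}(d_k(\e))\,e_k,& n\ne m^2 .
\end{cases}
\]
We shall solve the pair of equations
\begin{align}
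U&=K_\e f_\e(U)+z,\label{reg}\\
d_k(\e)\,z_k&=\e\,\chi(d_k(\e))\,[f_\e(U)]_k,\qquad k\in S_\e,\label{sing}
\end{align}
with $z$ supported in $S_\e$. They imply \eqref{sites}. To see this,
multiply the $k$-th component of \eqref{reg} by $d_k$. For $k\notin S_\e$
this is already \eqref{sites}. For $k\in S_\e$ use \eqref{sing} and
$y\,g_{1/4}(y)+\chi(y)=1$.

\medskip

The first step is to solve \eqref{reg} for arbitrary small $z$, in many
norms at once. A \emph{profile} is a bounded function
$b:[0,\infty)\to[0,\infty)$ such that
\begin{equation}\label{prof}
b(0)=0,\qquad |b(s)-b(s')|\le\sqrt{|s-s'|}.
\end{equation}
To a profile we attach a norm equivalent to \eqref{norm}, and a weaker one:
\[
\|U\|_b=\sum_{j\in\Z^2}e^{b(|j|)}w_j|\hat U_j|,\qquad
\|U\|_b^-=\sum_{j\in\Z^2}\frac{e^{b(|j|)}w_j}{1+|j|}\,|\hat U_j| .
\]
The weaker norm serves only to measure the dependence on $\e$.

\begin{proposition}\label{p1}
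There exist $\e_1\in(0,1/2]$ and $\rho>0$ such that, for $|\e|\le\e_1$ and
$z\in X$ with $\|z\|<4\rho$, equation \eqref{reg} has a solution
$U(\e,z)\in X$ with
\begin{equation}\label{Uclose}
\|U(\e,z)-u_0\|\le C(|\e|+\|z\|).
\end{equation}
Both $U(\e,z)$ and $F(\e,z):=f_\e(U(\e,z))$ are holomorphic in $z$, and
they belong to $X_\R$ when $z$ does. For every profile $b$, if
$\|z\|_b,\|z'\|_b<4\rho$ and $|\e|,|\e'|\le\e_1$, then
\begin{equation}\label{F}
\begin{gathered}
\|F(\e,z)\|_b\le C,\qquad
\|F(\e,z)-F(\e,z')\|_b\le C\|z-z'\|_b,\\
\|F(\e,z)-F(\e',z)\|_b^-\le C|\e-\e'| ,
\end{gathered}
\end{equation}
with $C$ independent of $b$.
\end{proposition}

The second step is to solve \eqref{sing}, which now reads
\begin{equation}\label{red}
d_k(\e)\,z_k=G_k(\e,z)\quad\text{for }k\in S_\e,\qquad\text{where }
G_k(\e,z):=\e\,\chi(d_k(\e))\,F_k(\e,z).
\end{equation}

\begin{proposition}\label{p2}
There exist $0<\e_0\le\min\{\e_1,\rho\}$ and a closed set
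$\E\subset[-\e_0,\e_0]$ satisfying \eqref{meas} such that, for every
$\e\in\E$, the system \eqref{red} has a solution $z(\e)\in X_\R$ supported
in $S_\e$, with $\|z(\e)\|\le|\e|$.
\end{proposition}

Both propositions are proved in the next section.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Weighted estimates and proof of Theorem 1}\label{s3}

The term $2\sqrt{|j|}$ was included in \eqref{norm} so that the weight
stays submultiplicative when a profile is added.

\begin{lemma}\label{alg}
For every profile $b$ and all functions $U,W$ of finite norm, not
necessarily odd,
\[
\|UW\|_b\le\|U\|_b\,\|W\|_b,\qquad \|UW\|_b^-\le\|U\|_b\,\|W\|_b^- .
\]
Both norms are invariant under $U\mapsto U^*$.
\end{lemma}

\begin{proof}
Put $\psi(j)=2\sqrt{|j|}+b(|j|)$. If $|j'|\le|j|$, then
\[
\sqrt{|j+j'|}\le\sqrt{|j|}+\tfrac12\sqrt{|j'|},\qquad
b(|j+j'|)\le b(|j|)+\sqrt{|j'|},
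\]
the first by squaring and the second by \eqref{prof}. Since $b\ge0$, this
gives $\psi(j+j')\le\psi(j)+\psi(j')$, and by symmetry the same holds for
all $j,j'$. Moreover $e^{|j+j'|}\le e^{|j|}e^{|j'|}$ and, as $e^s/(1+s)$ is
increasing for $s\ge0$,
\[
\frac{e^{|j+j'|}}{1+|j+j'|}\le\frac{e^{|j|+|j'|}}{1+|j|+|j'|}
\le e^{|j|}\,\frac{e^{|j'|}}{1+|j'|}.
\]
Inserting these bounds in the convolution formula for $\widehat{UW}$ gives
both inequalities. The last claim holds because the weights are even in
$j$.
\end{proof}

In the next two proofs ``in both norms'' means in $\|\cdot\|_b$ and in
$\|\cdot\|_b^-$, with constants independent of $b$. Since
$0\le b(s)\le\sqrt s$, all these norms are uniformly equivalent on
trigonometric polynomials of a fixed degree. In particular
$\|u_0\|_b\le C$.

\begin{lemma}\label{inv}
One has $u_0=K_0f_0(u_0)$, and the operator $A=I-K_0Df_0(u_0)$ on $X$ has
an inverse which is bounded in both norms.
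\end{lemma}

\begin{proof}
The range of $K_0$ lies in $V$, and for $v\in V$ the function
$v-K_0f_0(v)$ has Fourier coefficients $q_m(v)/m^2$. This gives the first
claim. It also shows that $A_V=A|_V$ is the direct sum of the finite matrix
$(J_{ml}/m^2)_{m,l\in\M}$ and of the diagonal operator with entries
$1-4m^{-2}\sum a_l^2$, $m\notin\M$. By \eqref{nd} the matrix is invertible
and the entries, which tend to $1$, do not vanish. So $A_V^{-1}$ is bounded
in both norms. The operator $I-A$ maps $X$ into $V$, commutes with $A$, and
is bounded in both norms by Lemma~\ref{alg}. Hence $I+A_V^{-1}(I-A)$ is the
required inverse.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
By \eqref{f}, $Df_\e(U)h=\alpha_\e(U)h+\beta_\e(U)h^*$, where $\alpha_\e$
and $\beta_\e$ are obtained by differentiating the series with respect to
$U$ and $U^*$. Since $|c_p|\le C^p$, Lemma~\ref{alg} shows that for small
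$\e$ and $\|U-u_0\|_b\le1$ the series $f_\e,\alpha_\e,\beta_\e$ converge,
and are bounded and Lipschitz in $(\e,U)$ for the norm $\|\cdot\|_b$,
uniformly in $b$. By Lemma~\ref{alg} again, as operators in both norms,
\[
Df_\e(U)=O(1),\qquad Df_\e(U)-Df_0(u_0)=O(|\e|+\|U-u_0\|_b).
\]
From \eqref{g} and $\partial_\e d_k=n$ we get $K_\e=O(1)$ and
$K_\e-K_0=O(|\e|)$ in both norms, and
\begin{equation}\label{Klip}
\|(K_\e-K_{\e'})W\|_b^-\le C|\e-\e'|\,\|W\|_b .
\end{equation}

The solutions of \eqref{reg} are the fixed points of
\[
\Psi_{\e,z}(U)=U-A^{-1}\big(U-K_\e f_\e(U)-z\big).
\]
On the ball $B_b=\{U\in X:\|U-u_0\|_b\le r\}$, with $r\le1$, the derivative
\[
D\Psi_{\e,z}(U)=A^{-1}\big(K_\e Df_\e(U)-K_0Df_0(u_0)\big)
\]
is $O(|\e|+r)$ in both norms. Also, by Lemma~\ref{inv},
\begin{equation}\label{first}
\|\Psi_{\e,z}(u_0)-u_0\|_b\le C(|\e|+\|z\|_b).
\end{equation}
Choose first $r$, and then $\e_1$ and $\rho$, small and independent of $b$.
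Then for $|\e|\le\e_1$ and $\|z\|_b<4\rho$ the map $\Psi_{\e,z}$ sends the
convex set $B_b$ into itself, and has Lipschitz constant at most $1/2$
there in both norms. Let $U(\e,z)$ be its fixed point. It does not depend
on $b$, because $B_b\subset B_0$ and the fixed point in $B_0$ is unique. It
is the uniform limit of the iterates of $u_0$, so it is holomorphic in $z$
and lies in $X_\R$ when $z$ does; the same is then true of $F$. The bound
\eqref{Uclose} follows from \eqref{first}.

Finally let $U=U(\e,z)$ and $U'=U(\e',z')$. By the contraction property,
each of the two norms of $U-U'$ is at most twice the same norm of
\[
\Psi_{\e,z}(U')-\Psi_{\e',z'}(U')
=A^{-1}\big(K_\e f_\e(U')-K_{\e'}f_{\e'}(U')+z-z'\big).
\]
For $\e=\e'$ this gives $\|U-U'\|_b\le C\|z-z'\|_b$. For $z=z'$ it gives
$\|U-U'\|_b^-\le C|\e-\e'|$, by \eqref{Klip}. The bounds on $f_\e$ and
$Df_\e$ in $B_b$ now yield \eqref{F}.
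\end{proof}

We turn to the singular sites.

\begin{lemma}\label{sep}
Let $|\e|\le1/2$ and $k=(n,m)\in S_\e$. Then
\begin{equation}\label{size}
m^2/2\le n\le3m^2,\qquad |\e|\,m^2\ge1/4,
\end{equation}
and every other site $k'\in S_\e$ satisfies $\big||k'|-|k|\big|\ge m$.
\end{lemma}

\begin{proof}
The bounds on $n$ follow from $|\omega n-m^2|<1/4$ and
$1/2\le\omega\le3/2$. Since $n-m^2$ is a non-zero integer,
$|\e|n=|d_k-(n-m^2)|\ge3/4$, which completes \eqref{size}.

Let $k'=(n',m')$. If $m'=m$, then $\omega|n-n'|<1/2$, so $k'=k$. If
$m'\ne m$, write
\[
|k|-|k'|=\frac{m^2-m'^2}{\omega}+(m-m')+\frac{d_k-d_{k'}}{\omega}.
\]
The first two terms have the same sign, the second has modulus at least
$1$, and the third has modulus less than $1$. It remains to note that
$|m^2-m'^2|\ge\max\{2m-1,3\}\ge3m/2\ge\omega m$.
\end{proof}

Let $0<\e_0\le\min\{\e_1,\rho\}$, to be fixed later; the constants $C$ do
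not depend on it. Put
\[
S=\bigcup_{|\e|\le\e_0}S_\e,\qquad Z=\{z\in X_\R:\|z\|\le\rho\}.
\]
For two points $(\e,z)$, $(\e',z')$ of $[-\e_0,\e_0]\times Z$ we abbreviate
$\Delta_m=\|z-z'\|+m^2|\e-\e'|$. The next lemma is the main point of the
proof.

\begin{lemma}\label{split}
For each $k=(n,m)\in S$ there are real functions $\nu_k,R_k$ on
$[-\e_0,\e_0]\times Z$ with
\begin{align}
|\nu_k|&\le C\e_0, &
|\nu_k(\e,z)-\nu_k(\e',z')|&\le C\e_0\,\Delta_m,\label{nu}\\
|R_k|&\le C\e_0\,e^{-\sqrt m}, &
|R_k(\e,z)-R_k(\e',z')|&\le C\e_0\,e^{-\sqrt m}\Delta_m .\label{R}
\end{align}
If $k\notin S_\e$, then $R_k(\e,z)=0$. If $k\in S_\e$ and $z$ is supported
in $S_\e$, then
\begin{equation}\label{GnuR}
G_k(\e,z)=\nu_k(\e,z)\,z_k+R_k(\e,z).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{size} we have $1+|k|\le5m^2$ and $1\le4\e_0m^2$. So on
$[-\e_0,\e_0]$ the factor $\e\chi(d_k(\e))$ is bounded by $\e_0$ and has
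Lipschitz constant at most $1+8\e_0n\le C\e_0m^2$. Keeping only the $k$-th
term of each norm in \eqref{F}, we obtain, for every profile $b$ and all
$z,z'\in X$ with $\|z\|_b,\|z'\|_b<4\rho$,
\begin{equation}\label{G}
\begin{aligned}
|G_k(\e,z)|&\le C\e_0\,e^{-b(|k|)},\\
|G_k(\e,z)-G_k(\e',z')|&\le C\e_0\,e^{-b(|k|)}
\big(\|z-z'\|_b+m^2|\e-\e'|\big).
\end{aligned}
\end{equation}

Let $\Pi_k$ be the projection which sets to zero all coordinates $z_{k'}$
with $\big||k'|-|k|\big|<m$, and define
\[
R_k(\e,z)=G_k(\e,\Pi_kz),\qquad
b_k(s)=\sqrt{\big(m-\big|s-|k|\big|\big)_+}\,.
\]
The function $b_k$ is a profile: it is the square root of a bounded
$1$-Lipschitz function, and $b_k(0)=0$ because $|k|\ge m$. We have
$b_k(|k'|)=0$ at every site $k'$ kept by $\Pi_k$. Hence
\[
\|\Pi_kz\|_{b_k}\le\|z\|,\qquad\text{while}\qquad b_k(|k|)=\sqrt m .
\]
Thus \eqref{R} is \eqref{G} with $b=b_k$, applied to $\Pi_kz$ and
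$\Pi_kz'$. If $k\notin S_\e$, then $\chi(d_k(\e))=0$ and so $R_k=0$.

For $z\in Z$, the function $H(\zeta)=G_k(\e,\Pi_kz+\zeta e_k)$ is
holomorphic for $|\zeta|<3\rho$ and real for real $\zeta$. Define
\[
\nu_k(\e,z)=\frac{H(z_k)-H(0)}{z_k}
=\frac1{2\pi i}\oint_{|\zeta|=2\rho}
\frac{H(\zeta)\,d\zeta}{\zeta(\zeta-z_k)},
\]
the quotient being read as $H'(0)$ if $z_k=0$. On the contour
$|\zeta-z_k|\ge\rho$, so \eqref{nu} follows from \eqref{G} with $b=0$. If
$k\in S_\e$ and $z$ is supported in $S_\e$, Lemma~\ref{sep} gives
$z=\Pi_kz+z_ke_k$. Then $G_k(\e,z)=H(z_k)$, which is \eqref{GnuR}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
Set $\gamma_m=e^{-\sqrt m/3}$ and, for $|\e|\le\e_0$ and $z\in Z$,
\[
T_\e(z)=\sum_{k=(n,m)\in S}
g_{\gamma_m}\big(d_k(\e)-\nu_k(\e,z)\big)\,R_k(\e,z)\,e_k .
\]
By \eqref{size} and \eqref{nu}, the argument of $g_{\gamma_m}$ changes by
at most $C\Delta_m$ between $(\e,z)$ and $(\e',z')$. So \eqref{g} and
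\eqref{R} give $|T_\e(z)_k|\le C\e_0\gamma_m^2$ and
\[
|T_\e(z)_k-T_{\e'}(z')_k|
\le C\e_0\,(\gamma_m^{-1}+\gamma_m^{-2})\,\gamma_m^3\,\Delta_m
\le C\e_0\,\gamma_m\Delta_m .
\]
For each $m$ there are at most $3m^2$ sites $(n,m)$ in $S$, and
$\sum m^4\gamma_m<\infty$. Hence, for $\e_0$ small,
\begin{equation}\label{T}
\|T_\e(z)-T_{\e'}(z')\|\le\tfrac12\big(\|z-z'\|+|\e-\e'|\big).
\end{equation}
The vector $T_\e(z)$ is supported in $S_\e$. In particular $T_0=0$, as
$S_0$ is empty, and \eqref{T} gives $\|T_\e(z)\|\le|\e|/2\le\rho$. So
$T_\e$ is a contraction of $Z$. Its fixed point $z(\e)$ is supported in
$S_\e$, and by \eqref{T}
\begin{equation}\label{zlip}
\|z(\e)-z(\e')\|\le|\e-\e'|,\qquad \|z(\e)\|\le|\e| .
\end{equation}

Now put $\lambda_k(\e)=d_k(\e)-\nu_k(\e,z(\e))$ for $k\in S$, and
\[
\E=\big\{\e\in[-\e_0,\e_0]:\ |\lambda_k(\e)|\ge\gamma_m
\text{ for all }k=(n,m)\in S_\e\big\}.
\]
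For $\e\in\E$ and $k\in S_\e$ the fixed point equation reads
$z_k=R_k/(d_k-\nu_k)$. By \eqref{GnuR} this is \eqref{red}.

The complement of $\E$ in $[-\e_0,\e_0]$ is the union over $k\in S$ of the
relatively open sets
\[
I_k=\{\e:\ |d_k(\e)|<1/4,\ |\lambda_k(\e)|<\gamma_m\},
\]
so $\E$ is closed. By \eqref{size}, \eqref{nu} and \eqref{zlip}, for
$\e>\e'$ and $\e_0$ small,
\[
\lambda_k(\e)-\lambda_k(\e')\ge(n-C\e_0m^2)(\e-\e')
\ge\tfrac14m^2(\e-\e').
\]
Therefore $\operatorname{meas}I_k\le8\gamma_m/m^2$. By \eqref{size}, $I_k$
meets $[-\delta,\delta]$ only if $m\ge(4\delta)^{-1/2}$. It follows that
\[
\operatorname{meas}\big([-\delta,\delta]\setminus\E\big)
\le\sum_{m\ge(4\delta)^{-1/2}}3m^2\cdot\frac{8\gamma_m}{m^2}
\le C\exp(-c\,\delta^{-1/4})
\]
for some $c>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
We first show that \emph{the conclusion holds for every non-degenerate}
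$u_0$. For $\e\in\E$ the function $U=U(\e,z(\e))\in X_\R$ solves
\eqref{reg} and \eqref{sing}, hence \eqref{scaled}. It is analytic because
its Fourier coefficients decay exponentially. It vanishes at $x=0,\pi$
because it is odd and $2\pi$-periodic in $x$. By \eqref{Uclose} and
\eqref{zlip}, $\|U-u_0\|\le C|\e|$. So for $\e\Phi>0$ the function
$u_\e(t,x)=\sqrt{\e/\Phi}\;U(\omega t,x)$ has all the stated properties.

For $\M=\{m_0\}$ and $a_{m_0}^2=m_0^2/3$, equation \eqref{Q} holds,
$J=-2m_0^2\ne0$, and $4m_0^2/3$ is not a square since $\sqrt3$ is
irrational. Thus this $u_0$ is non-degenerate.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Extension to wave packets}\label{s4}

Since the construction applies to any non-degenerate $u_0$, only two
algebraic facts are needed for Theorem~\ref{t2}. They correspond to Lemmas
5--8 of \cite{GP}.

\begin{lemma}\label{adm}
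Let $\M_0$ be any set of $N\ge1$ integers. Among any three consecutive
large enough integers $L$, there is one for which $\M_0+L$ is admissible.
\end{lemma}

\begin{proof}
The number \eqref{Lambda} attached to $\M_0+L$ is a quadratic polynomial
$\Lambda(L)$ with leading coefficient $4N/(4N-1)>1$. So for large $L$ we
have $\M_0+L\subset\N$ and $\Lambda(L)>(L+\max\M_0)^2$. Moreover
\[
\Lambda(L+1)-2\Lambda(L)+\Lambda(L-1)=2+\frac2{4N-1}
\]
is not an integer. Hence one of these three values of $\Lambda$ is not an
integer, and in particular not the square of one.
\end{proof}

\begin{lemma}\label{ndl}
If $\M$ is admissible and $a_m^2=\Lambda-m^2$ for $m\in\M$, then $u_0$ is
non-degenerate.
\end{lemma}

\begin{proof}
By \eqref{Lambda}, $4\sum a_l^2=4N\Lambda-(4N-1)\Lambda=\Lambda$. This
gives \eqref{Q} and the second condition in \eqref{nd}. Differentiating
\eqref{Q}, we find
\[
J_{ml}=2a_m(\delta_{ml}-4)\,a_l,\qquad m,l\in\M .
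\]
No $a_m$ vanishes, and the only eigenvalues of the $N\times N$ matrix
$(\delta_{ml}-4)$ are $1-4N$ and, if $N\ge2$, $1$. So $J$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Lemma~\ref{adm} gives infinitely many admissible sets with $N$ elements.
For any admissible set, $u_0$ is non-degenerate by Lemma~\ref{ndl}, and the
first part of the proof of Theorem~\ref{t1} applies to it.
\end{proof}

For example, $\M=\{7,8\}$ is admissible, with $\Lambda=452/7$,
$a_7^2=109/7$ and $a_8^2=4/7$. By Lemma~\ref{adm} the gaps between the wave
numbers of a packet can be prescribed at will, provided the packet is moved
to suitable large wave numbers.

Finally, the condition $\e\Phi>0$ cannot be dropped. If $\e\Phi<0$, the
same rescaling reverses the sign of the cubic term in \eqref{scaled}.
Solutions satisfying \eqref{close} along a sequence of such $\e\to0$ would
then give $a_m\big(m^2+4\sum a_l^2-a_m^2\big)=0$ for all $m\in\M$, that is,
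$u_0=0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
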